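# Twin-width and bicliques in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that an $n$-vertex visibility graph of a simple polygon without a $K_{t,t}$ subgraph has $O(t^2n)$ edges and twin-width $O(t^8)$. The first bound answers the Zarankiewicz problem for polygon visibility graphs, where only a quasi-linear bound was known. The second yields new win-win arguments. In particular, $k$-Biclique and, more generally, the search for a bipartite subgraph are fixed-parameter tractable on these graphs.

We also show that $K_{t,t}$-free intersection graphs of connected planar regions have bounded twin-width, provided that the common intersection of any regions has boundedly many components. This covers convex sets, pseudo-segments, and semialgebraic sets of bounded complexity. It extends, with a short proof, the theorem of Bonnet et al. [IPEC '22] on segments.

## 1 Introduction

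Two disjoint vertex sets of a graph $G$ are *homogeneous* if all or none of the possible edges between them are present. A *$d$-sequence* starts from the partition of $V(G)$ into singletons and merges two parts at a time until one part remains. At every step, each part must be homogeneous to all but at most $d$ other parts. The *twin-width* $\mathrm{tww}(G)$ is the least $d$ for which a $d$-sequence exists. Given such a sequence, a first-order (FO) sentence $\varphi$ can be decided in time $f(|\varphi|,d)\cdot|V(G)|$ [8].

Bonnet, Chakraborty, Kim, Köhler, Lopes, and Thomassé [5] studied twin-width on geometric classes where it is unbounded. One of their motivations was the conjecture that FO model checking is fixed-parameter tractable (FPT) on monadically dependent classes. That conjecture has now been proved by Dreier, Mählmann, and Toruńczyk [13]. Geniet, Kim, and Meijer [15] have answered further questions of [5] on where monadic dependence and bounded twin-width coincide.

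**Win-wins.** The other question of [5] is which substructures make twin-width large. If large twin-width forces a parameter to be large, then an FO definable version of that parameter can be computed by a win-win argument. This works even on classes where FO model checking is hard, such as visibility graphs of polygons [17].

Three such implications are proved in [5]. Large twin-width forces a large biclique in segment graphs, a large independent set in visibility graphs of simple polygons, and a large half-graph in visibility graphs of terrains. For simple polygons, half-graphs cannot play this role, since [5] constructs a monadically stable subclass of unbounded twin-width. The case of bicliques was not covered.

**Visibility graphs.** Two vertices of a simple polygon *see* each other if the segment between them lies in the closed polygon. The *visibility graph* records this relation. We make no general position assumption. Throughout, *$K_{t,t}$-free* means having no $K_{t,t}$ subgraph.

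It was not even known whether $K_{t,t}$-free visibility graphs of simple polygons have linearly many edges. This question goes back to Du and McCarty [14]. Ackerman and Keszegh [1] proved a quasi-linear bound, and a linear bound for star-shaped and monotone polygons. They also gave an inverse-Ackermann superlinear lower bound for the more general pseudo-visibility graphs of points on a closed curve. We settle both the extremal and the structural question.

**Theorem 1.** *Let $G$ be a $K_{t,t}$-free visibility graph of a simple polygon with $n$ vertices. Then $G$ has $O(t^2n)$ edges, is $O(t^2)$-degenerate, and has twin-width $O(t^8)$. Given the order of the vertices along the boundary, an $O(t^8)$-sequence can be found in polynomial time.*

Biclique-free classes of bounded twin-width have bounded expansion [6]. Hence, for a class of polygon visibility graphs, being biclique-free, having bounded degeneracy, having bounded expansion, and being nowhere dense are all equivalent.

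The starting point is the *double-X property* [5, 12], by which four suitably crossing edges force a fifth. It requires two pairs of these edges to share an endpoint, so it says nothing about a matching. We extend it from vertices to intervals of the boundary. From each interval we select the vertex nearest, in geodesic distance, to one fixed sight line. Convexity of this distance shows that the selected vertices form a biclique.

On general graphs, $k$-Biclique is W[1]-hard [19]. Let $\beta(G)$ be the largest $t$ such that $G$ contains $K_{t,t}$.

**Corollary 2.** *On visibility graphs of simple polygons, the following hold.*

1. *$k$-Biclique can be solved in time $2^{O(k\log k)}n^{O(1)}$, given only the graph.*
2. *Given the boundary order, FO model checking is FPT in $|\varphi|+\beta(G)$.*
3. *Given the boundary order, deciding whether a bipartite graph $F$ is a subgraph of $G$ is FPT in $|V(F)|$.*

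**Intersection graphs.** The proof for segment graphs in [5] cuts each segment into boundedly many pieces along a degeneracy order. We keep this idea but apply it to a spanning tree, which lets the objects overlap in two dimensions.

A *region family* is a family $(R_v)_{v\in V}$ of non-empty connected subgraphs of a planar graph. Its intersection graph joins $u$ and $v$ when $R_u$ and $R_v$ share a vertex. The family is *$s$-simple* if $R_L=\bigcap_{v\in L}R_v$ has at most $s$ components for every non-empty $L\subseteq V$.

**Theorem 3.** *For all $s$ and $t$, the $K_{t,t}$-free intersection graphs of $s$-simple region families have bounded twin-width.*

**Corollary 4.** *For every $t$, the $K_{t,t}$-free intersection graphs of each of the following kinds of planar objects have bounded twin-width:*

- *convex sets;*
- *simple curves that pairwise share a bounded number of points;*
- *compact connected semialgebraic sets of bounded description complexity.*

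Without a bound on $s$, region families give all string graphs. We do not settle that case.

## 2 Preliminaries and first results

Two disjoint vertex sets are *adjacent* if some edge joins them. In a linearly ordered graph, an *interval* is a non-empty set of consecutive vertices, and a *division* is a partition into intervals. The *degree* of a part is the number of other parts adjacent to it. We write $X\prec Y$ if all of $X$ precedes all of $Y$.

### 2.1 Matrices and transductions

A *rank-$k$ division* of a matrix divides its rows, and its columns, into $k$ intervals so that each of the $k^2$ cells has at least $k$ distinct rows or at least $k$ distinct columns. An *FO transduction* adds a bounded number of arbitrary unary relations to a structure, and then defines a new domain and new relations by fixed FO formulas. The next two results are needed only in Section 4.

**Theorem 5** ([7]). *A binary structure with an adjacency matrix that has no rank-$k$ division has twin-width bounded by a function of $k$ and of the signature.*

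**Theorem 6** ([8]). *An FO transduction of a class of bounded twin-width has bounded twin-width.*

### 2.2 From sparse divisions to contraction sequences

The following lemma combines the greedy merging of Guillemot and Marx [16] with the refinement by neighborhoods used in [8, 9].

**Lemma 7.** *Let $G$ be a linearly ordered graph and let $d,\pi\ge1$ be integers. Suppose that:*

- *(a) every division into $m$ parts has at most $dm$ adjacent pairs of parts;*
- *(b) for every interval $X$ and every set $Y$ of at most $6d$ vertices outside $X$, the vertices of $X$ have at most $\pi$ distinct neighborhoods in $Y$.*

*Then a $2\pi(6d+1)$-sequence of $G$ can be found in polynomial time.*

*Proof.* A division with $m\ge2$ parts has degree sum at most $2dm$. It contains $\lfloor m/2\rfloor\ge m/3$ disjoint pairs of consecutive parts, so one of these pairs has degree sum at most $6d$. Starting from singletons and always merging such a pair, we obtain divisions $\mathcal P_1,\dots,\mathcal P_n$.

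Call a part *heavy* if its degree exceeds $6d$, and *light* otherwise. A new part is light, and the degrees of the other parts never increase. Thus heavy parts are singletons, and the set of heavy vertices only shrinks.

Obtain $\mathcal Q_i$ from $\mathcal P_i$ by splitting each light part according to neighborhoods among the heavy vertices. By (b), each part splits into at most $\pi$ classes. The partition $\mathcal Q_{i+1}$ is coarser than $\mathcal Q_i$. We pass from one to the other by merging two parts at a time.

Consider a partition $\mathcal Q$ met along the way. Each part of $\mathcal P_{i+1}$ contains at most $2\pi$ parts of $\mathcal Q$. A heavy vertex of $\mathcal P_{i+1}$ is homogeneous to all other parts of $\mathcal Q$. Any other part of $\mathcal Q$ lies in a light part $X$ of $\mathcal P_{i+1}$. It has no neighbor outside $X$ and the at most $6d$ parts adjacent to $X$. It is therefore non-homogeneous to at most $2\pi(6d+1)$ parts. ∎

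### 2.3 Horizontal and vertical segments

A bound of the following form is due to Chalermsook, Orgo, and Zarsav [11]. We include a short proof.

**Lemma 8.** *Consider $h$ horizontal and $v$ vertical open segments, no two on the same line. If no $k$ horizontal segments are all crossed by the same $k$ vertical segments, then there are at most $50k(h+v)$ crossings.*

*Proof.* Sweep a vertical line from left to right, and call a horizontal segment *active* while the line meets it. Add $2k$ dummy segments that are always active and lie above everything else. We partition the active segments into groups that are consecutive in height. Initially the dummies form one group.

Each insertion or deletion of an active segment is an *update* of one group. When a group receives its $k$th update, dissolve it together with one neighboring group, if there is one. Divide their members into new groups of size between $2k$ and $4k-1$.

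Every group has between $k$ and $5k$ members at all times, and at least $k$ of them stay throughout its lifetime. Each dissolution involves between $2k$ and $10k$ segments, so it is feasible and creates at most five groups. There are $2h$ updates, hence at most $10h/k$ groups besides the initial one.

Fewer than $k$ vertical segments cross a given group entirely, and none does so for the initial group. These complete crossings contribute at most $(10h/k)\cdot k\cdot5k=50kh$. Each vertical segment crosses at most two groups partially, which contributes at most $10kv$ in total. ∎

**Organization.** Section 3 proves Theorem 1 and Corollary 2. Section 4 proves Theorem 3 and Corollary 4. Section 5 lists open questions.

## 3 Visibility graphs

Fix a simple polygon $P$ with visibility graph $G$. For vertices $x$ and $y$, let $[x,y]$ be the counterclockwise boundary arc from $x$ to $y$. We also use this notation for the set of vertices on the arc. A *boundary order* $\prec$ lists the vertices counterclockwise from an arbitrary starting vertex.

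### 3.1 Geodesics in a simple polygon

With its shortest-path distance, $P$ is a CAT(0) space [4]. We use two standard facts; see [10, Sections II.1 and II.2] for the metric statements.

- Any two points are joined by a unique shortest path, their *geodesic*. It is a polygonal path that bends only at vertices of $P$. Two vertices see each other exactly when their geodesic has no bend.
- If $\sigma$ is a segment contained in $P$, then the geodesic distance to $\sigma$ is a convex function along every geodesic.

Suppose that $x$ sees $y$. Let $P[x,y]$ be the closed region enclosed by the arc $[x,y]$ and the segment $xy$, including both. The regions $P[x,y]$ and $P[y,x]$ cover $P$ and intersect exactly in $xy$.

If the segment touches the boundary elsewhere, these regions may be pinched. In every case, a point of $P[x,y]$ that is not on the arc $[x,y]$ has a neighborhood in $P[x,y]$ that is a disk or a half-disk.

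**Lemma 9.** *If $x$ sees $y$, then a geodesic with both ends in $P[x,y]$ stays in $P[x,y]$ and bends only at vertices of $[x,y]$.*

*Proof.* A subpath leaving $P[x,y]$ would start and end on the segment $xy$, and could be shortened along that segment. A bend outside $[x,y]$ could be shortened within a disk or half-disk. ∎

**Lemma 10.** *Suppose that*
$$g'\prec u\preceq u'\prec g\prec f'\prec v\preceq v'\prec f,$$
*and that $uf$, $u'f'$, $vg$, and $v'g'$ are edges of $G$. Then every geodesic from a vertex of $[u,u']$ to a vertex of $[v,v']$ bends only at vertices of $[u,u']\cup[v,v']$.*

*Proof.* Both ends of the geodesic lie on each of the arcs $[u,f]$, $[f',u']$, $[g',v']$, and $[v,g]$. By Lemma 9, so does every bend. We have
$$[u,f]\cap[f',u']=[u,u']\cup[f',f],\qquad [g',v']\cap[v,g]=[g',g]\cup[v,v'].$$
These two sets intersect in $[u,u']\cup[v,v']$. ∎

If $u=u'$ and $v=v'$, there can be no bend, so $u$ sees $v$. This special case is the double-X property.

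### 3.2 Crossing intervals yield a biclique

The next lemma is the heart of the proof. Its hypothesis concerns whole intervals, and may be witnessed by a matching.

**Lemma 11.** *Let $V(G)=A\cup B$, where $A\prec B$ in a boundary order. Let $I_0\prec\dots\prec I_{2t}$ be intervals in $A$, and let $J_1\prec\dots\prec J_{2t}$ be intervals in $B$. Suppose that:*

- *each $I_i$ has a neighbor in $B$ before $J_1$, and a neighbor in $B$ after $J_{2t}$;*
- *each $J_j$ has a neighbor in $A$ before $I_0$, and a neighbor in $A$ after $I_{2t}$.*

*Then $G$ contains $K_{t,t}$.*

*Proof.* Choose an edge $xy$ with $x\in I_0$ and with $y\in B$ before $J_1$. Let $\sigma$ be the segment $xy$.

For $1\le i\le t$, choose $u_i\in I_{2i-1}$ with a neighbor after $J_{2t}$. Also choose $u_i'\in I_{2i}$ with a neighbor in $B$ before $J_1$. Set $U_i=[u_i,u_i']$.

For $1\le j\le t$, choose $v_j\in J_{2j-1}$ with a neighbor in $A$ after $I_{2t}$. Also choose $v_j'\in J_{2j}$ with a neighbor before $I_0$. Set $W_j=[v_j,v_j']$.

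These $2t$ arcs are pairwise disjoint. Each $U_i$ lies in the interior of the arc $[x,y]$, and each $W_j$ lies in the interior of the arc $[y,x]$.

Let $p_i$ be a vertex of $U_i$ at minimum geodesic distance from $\sigma$. Define $q_j\in W_j$ in the same way. We claim that every $p_i$ sees every $q_j$.

Let $\gamma$ be the geodesic from $p_i$ to $q_j$. By Lemma 10, it can bend only in $U_i\cup W_j$. By symmetry, it suffices to exclude a bend in $U_i$.

If $p_i\in\sigma$, both ends of $\gamma$ lie in $P[y,x]$. By Lemma 9, all bends then lie on $[y,x]$, which is disjoint from $U_i$.

Now suppose that $p_i\notin\sigma$ and that $\gamma$ bends at $w\in U_i$. The path $\gamma$ joins $P[x,y]$ to $P[y,x]$, so it meets $\sigma$. Let $z$ be its last point on $\sigma$. After $z$, the path lies in $P[y,x]\setminus\sigma$, which does not contain $w$. Hence $w$ comes strictly after $p_i$ and no later than $z$.

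The distance to $\sigma$ is convex along $\gamma$, positive at $p_i$, and zero at $z$. It is therefore strictly smaller at $w$ than at $p_i$. This contradicts the choice of $p_i$.

So $\gamma$ has no bend, and $p_1,\dots,p_t,q_1,\dots,q_t$ form a $K_{t,t}$. ∎

### 3.3 $K_{t,t}$-free visibility graphs have linearly many edges

From now on $G$ is $K_{t,t}$-free. Set $c=152$.

**Lemma 12.** *Let $V(G)=A\cup B$ with $A\prec B$, and take divisions of $A$ and of $B$. Suppose that $h$ parts of $A$ have a neighbor in $B$, and that $v$ parts of $B$ have a neighbor in $A$. Then at most $ct(h+v)$ pairs, consisting of a part of $A$ and a part of $B$, are adjacent.*

*Proof.* Consider the $0,1$-matrix recording adjacency between these parts. At most $2(h+v)$ of its 1 entries are first or last in their row or column.

In each row and each column, draw the open segment from the first 1 entry to the last one. Every remaining 1 entry is a crossing of two such segments.

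If $2t+1$ horizontal segments were all crossed by the same $2t+1$ vertical segments, the corresponding parts would satisfy the hypothesis of Lemma 11. Thus Lemma 8 applies with $k=2t+1$. The number of 1 entries is at most
$$\bigl(2+50(2t+1)\bigr)(h+v)\le ct(h+v).\qquad∎$$

Recursively halving the boundary would now lose a logarithmic factor. We avoid this loss because Lemma 12 holds for arbitrary divisions. This permits a block recursion in the manner of Marcus and Tardos [20].

**Proposition 13.** *Let $d=8c^2t^2$. Every division of a boundary order into $m$ parts has at most $dm$ adjacent pairs.*

*Proof.* We use induction on $m$. The claim is immediate for $m\le d$.

Otherwise, group consecutive parts into $m'=\lceil m/d\rceil$ *strips* of at most $d$ parts each. We have $m'\le2m/d<m$. Define three quantities:

- $e_0$ is the number of adjacent pairs of parts lying in different strips;
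- $e_1$ is the number of pairs $(X,S)$ in which $X$ is a part and $S$ is an adjacent strip not containing $X$;
- $e_2$ is the number of adjacent pairs of strips.

By induction, $e_2\le dm'\le2m$.

For each strip $S$, start the boundary order at $S$. We apply Lemma 12 twice, with $A=S$ divided into its parts. First divide the complement of $S$ into strips. Summing over $S$ gives
$$e_1\le ct(m+2e_2)\le5ct\,m.$$
Next divide the complement into its original parts. Summing over $S$ gives
$$2e_0\le ct(m+e_1)\le6c^2t^2m.$$

At most $dm/2=4c^2t^2m$ adjacent pairs lie within strips. The total is therefore at most $7c^2t^2m\le dm$. ∎

### 3.4 $K_{t,t}$-free visibility graphs have polynomial twin-width

It remains to check hypothesis (b) of Lemma 7.

**Lemma 14.** *Let $X$ be an interval, and let $Y$ be a set of at most $D$ vertices outside $X$. The vertices of $X$ have at most $(4D+1)D^2+1$ distinct neighborhoods in $Y$.*

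*Proof.* Start the boundary order at $X$. For each $y\in Y$ with a neighbor in $X$, mark its first and last neighbors in $X$. The marked vertices and the gaps around them divide $X$ into at most $4D+1$ classes.

Let $a\in X$ have a neighbor in $Y$, and let $f'$ and $f$ be its first and last such neighbors. Consider $y\in Y$ strictly between $f'$ and $f$. By the double-X property, $a$ sees $y$ exactly when $y$ has a neighbor in $X$ and $a$ lies between the first and last such neighbors, inclusive.

The neighborhood of $a$ in $Y$ is thus determined by $f'$, $f$, and the class of $a$. We add one for the empty neighborhood. ∎

*Proof of Theorem 1.* Given a non-empty set of $m$ vertices, divide the boundary order into $m$ intervals, each containing one of them. By Proposition 13, the set induces at most $dm$ edges. So $G$ has at most $dn=O(t^2n)$ edges and is $2d$-degenerate.

By Proposition 13 and Lemma 14, we may apply Lemma 7 with $\pi=O(d^3)$. The resulting sequence has width $O(d^4)=O(t^8)$. ∎

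*Proof of Corollary 2.* For the first item, let $d=8c^2k^2$. If $G$ is not $2d$-degenerate, then it contains $K_{k,k}$.

Otherwise, order the vertices so that each has at most $2d$ later neighbors. The first vertex of any $K_{k,k}$ has the opposite side among its later neighbors. For each vertex, try every set of $k$ later neighbors and count its common neighbors. This takes time $\binom{2d}{k}n^{O(1)}=2^{O(k\log k)}n^{O(1)}$.

For the second item, compute $\beta(G)$ by the first. Then compute the sequence of Theorem 1 with $t=\beta(G)+1$ and run the algorithm of [8].

For the third item, let $k=|V(F)|$. If $G$ contains $K_{k,k}$, it contains $F$. Otherwise $\beta(G)<k$, and the second item applies to the sentence expressing that $F$ is a subgraph. ∎

## 4 Intersection graphs

Let $(R_v)_{v\in V}$ be an $s$-simple region family in a planar graph $H$, and suppose that its intersection graph $G$ is $K_{t,t}$-free. We make $H$ connected by adding edges that belong to no region. We also give each $R_v$ a private pendant edge with a new leaf. These changes preserve planarity, $s$-simplicity, and $G$.

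The graph $G$ is a string graph. By a theorem of Lee [18], it is $\Delta$-degenerate for some $\Delta=O(t\log t)$. Order $V$ so that each vertex has at most $\Delta$ earlier neighbors.

### 4.1 A spanning tree that almost contains every region

For a spanning tree $T$ of $H$ and a subgraph $R$, let $T\cap R$ have vertex set $V(R)$ and edge set $E(T)\cap E(R)$.

**Lemma 15.** *There is a spanning tree $T$ of $H$ such that $T\cap R_v$ has at most $s(\Delta+1)!$ components for every $v\in V$.*

*Proof.* For an edge $e$ of $H$, put $\lambda(e)=\{v:e\in E(R_v)\}$. Let $e$ precede $f$ if the earliest element of the symmetric difference of $\lambda(e)$ and $\lambda(f)$ belongs to $\lambda(e)$. Break ties arbitrarily. Let $T$ be the tree produced by Kruskal's algorithm in this order.

Fix $v$, and let $S$ be its set of earlier neighbors. For $\{v\}\subseteq L\subseteq S\cup\{v\}$, let $\kappa(L)$ be the number of components of $T\cap R_L$. We show that
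$$\kappa(L)\le s+\sum_{x\in S\setminus L}\kappa(L\cup\{x\}).\tag{1}$$

Call a vertex of $R_L$ *exposed* if it belongs to $R_x$ for some $x\in S\setminus L$. A component of $T\cap R_L$ with an exposed vertex contains a component of some $T\cap R_{L\cup\{x\}}$. The sum in (1) bounds the number of such components.

Let $Q$ be a component with no exposed vertex. We claim that $Q$ spans a whole component of $R_L$, so that there are at most $s$ components of this kind.

Otherwise, some edge $e$ of $R_L$ has exactly one end in $Q$. This edge is not in $T$. Hence the path of $T$ between its ends uses only edges preceding $e$. Let $f$ be an edge of that path with exactly one end in $Q$. Since $Q$ is a component of $T\cap R_L$, the edge $f$ is not in $R_L$.

Some $u\in L$ therefore belongs to $\lambda(e)\setminus\lambda(f)$. As $f$ precedes $e$, there is an $x\in\lambda(f)\setminus\lambda(e)$ earlier than $u$. In particular, $x$ is earlier than $v$ and $x\notin L$. The end of $f$ in $Q$ belongs to both $R_x$ and $R_v$. Thus $x\in S\setminus L$ and this end is exposed, a contradiction. This proves (1).

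Induction on $j=|S\setminus L|$ now gives $\kappa(L)\le s(j+1)!$. Take $L=\{v\}$. ∎

### 4.2 Recovering the intersection graph by a transduction

*Proof of Theorem 3.* Fix a plane embedding of $H$ and the tree $T$ of Lemma 15. A *dart* is a pair consisting of a vertex and an incident edge.

We order the darts by the standard tour around $T$; see [3]. From a dart of a non-tree edge, move to the next dart around the same vertex. From a dart of a tree edge, cross that edge and move to the next dart around its other end. Root $T$ at the vertex where the tour starts.

Pairing the two darts of each edge gives two matchings, $M_T$ for the tree edges and $M_N$ for the other edges. The matching $M_T$ is non-crossing in the tour order. Indeed, if a tree edge has darts $a<b$, then the interval $(a,b]$ consists exactly of the darts at the vertices below that edge. The matching $M_N$ is also non-crossing, since contracting $T$ turns its edges into the loops of a plane graph with one vertex.

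Let $\mathbf D$ be the structure on the darts with relations $<$, $M_T$, and $M_N$. We claim that its ordered adjacency matrix has no rank-6 division.

In such a division, up to exchanging rows and columns, the first three row parts would precede the last three column parts. The order relation is constant on these nine cells, so each cell contains a matching edge. The three diagonal cells then give three pairwise crossing edges. Two of them lie in the same matching, a contradiction. By Theorem 5, the twin-width of $\mathbf D$ is bounded by an absolute constant.

It remains to transduce $G$ from $\mathbf D$. Properly color $G$ with $\Delta+1$ colors, so that regions of the same color are vertex-disjoint. For each color $i$, mark the darts whose edge belongs to a region of color $i$. For each $v$, also mark the dart $r_v$ at the private leaf of $R_v$.

A tree edge with darts $a<b$ lies on the tree path between the vertices of darts $z$ and $z'$ exactly when one of $z,z'$ lies in $(a,b]$ and the other does not. So there is an FO formula $z\sim_i z'$ saying that every edge of this path has color $i$. The path may be empty.

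Suppose that $v$ has color $i$. The region $R_v$ is connected, and $T\cap R_v$ has at most $s(\Delta+1)!$ components. Consequently, the vertex of a dart $z$ lies in $R_v$ exactly when $z$ can be reached from $r_v$ by at most $s(\Delta+1)!$ steps of $\sim_i$, with consecutive steps separated by the traversal of one edge of color $i$. This is expressed by an FO formula depending only on $s$, $t$, and $i$.

Take the darts $r_v$ as the new domain. Join distinct $r_u$ and $r_v$ if some dart has its vertex in both $R_u$ and $R_v$. The resulting graph is $G$, and Theorem 6 completes the proof. ∎

*Proof of Corollary 4.* For curves that pairwise share at most $s$ points, with $s\ge1$, the planar graph of the arrangement gives an $s$-simple region family.

For convex sets, choose a point in each set and a point in each non-empty pairwise intersection. Replace each set by the convex hull of the chosen points that it contains. The intersection graph is unchanged. Triangulate a bounding box compatibly with these polygons, and let $R_v$ be the 1-skeleton of the corresponding subcomplex. Intersections of convex sets are connected or empty, so this family is 1-simple.

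For semialgebraic sets, use a compatible semialgebraic triangulation [2] in the same way. No $2t$ of the sets have a common point, since $G$ is $K_{t,t}$-free. The intersection of fewer than $2t$ of them has a number of components bounded in terms of $t$ and the description complexity [2]. Theorem 3 applies in all three cases. ∎

## 5 Open questions

We do not know whether the bound $O(t^2n)$ in Theorem 1 can be improved to $O(tn)$.

Visibility graphs are not closed under taking induced subgraphs, and Lemma 11 may select any vertex of the polygon. Our proof therefore does not bound the density of a $K_{t,t}$-free induced subgraph when the whole visibility graph contains large bicliques. We leave this case open.

Finally, we expect that the bound on $s$ in Theorem 3 is unnecessary.

**Conjecture 16.** *For every $t$, the $K_{t,t}$-free string graphs have bounded twin-width.*
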